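\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\title{Optimal Interior Estimates and Liouville Theorems\\
for the Constant Scalar Curvature K\"ahler Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge2$ and let $A=(u_{i\bar j})$ be a K\"ahler metric of constant scalar curvature on a ball in $\C^n$. Chen and Cheng proved interior estimates when $\tr A$ and $\tr A^{-1}$ are bounded in $L^p$ for some $p>3n(n-1)$. We show that the optimal threshold is $2(n-1)$. More generally, for a bounded potential it suffices to bound $\tr A$ in $L^p$ and $\tr A^{-1}$ in $L^q$ with $1/p+1/q<1/(n-1)$. The bound on $\tr A$ can be replaced by a $C^\gamma$ bound on $u$ with $\gamma q>2(n-1)$, together with an $L^s$ bound on $\det A$, $s>1$, if $\gamma<1$. If $\det A$ is bounded below, a $C^{1,\alpha}$ bound with $\alpha>1-2/n$ suffices. Explicit scalar-flat metrics show that none of these thresholds can be improved. We also obtain Liouville theorems for entire scalar-flat potentials.
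\end{abstract}

\section{Introduction}

A Liouville theorem is often an interior estimate applied on large balls. For a harmonic function $h$ on $B_{2L}\subset\R^d$, the mean value property gives
\[
 \sup_{B_L}|Dh|\le C_dL^{-d-1}\int_{B_{2L}}|h|.
\]
Hence an entire harmonic function is constant if the averages of $|h|$ over large balls stay bounded. When the ellipticity of an equation is controlled only in an integral sense, local estimates hold above a threshold of integrability. For linear equations in divergence form, see Trudinger \cite{Tr71} and Bella and Sch\"affner \cite{BS}.

The equation for K\"ahler metrics of constant scalar curvature (cscK) couples such a linear equation to a Monge--Amp\`ere equation for its coefficients. We determine its thresholds.

\subsection{Real Monge--Amp\`ere and fourth-order equations}

Urbas \cite{Urbas} proved that a convex solution of $\det D^2v=f$ in $\R^d$, with $f$ smooth and positive, is smooth if it is of class $C^{1,\alpha}$ with $\alpha>1-2/d$, or of class $W^{2,p}$ with $p>d(d-1)/2$. Pogorelov's singular solutions show that these exponents cannot be lowered.

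For the associated fourth-order equations, the basic tool is the Harnack inequality of Caffarelli and Guti\'errez \cite{CG} for the linearized operator. It enters the interior estimates of Trudinger and Wang \cite{TW} for affine maximal hypersurfaces and those of Donaldson \cite{Don} for Abreu's equation. It rests on the geometry of the sections of a convex function, which is not available for a general plurisubharmonic function.

\subsection{Complex equations and earlier interior estimates}

For $\det(u_{i\bar j})=f$ with $f$ smooth and positive, B\l ocki and Dinew \cite{BD} proved that $W^{2,p}$ solutions are smooth when $p>n(n-1)$. Collins and Mooney \cite{CM} treated the critical exponent. B\l ocki and Dinew asked whether $C^{1,\alpha}$ with $\alpha>1-2/n$ also suffices \cite[Question~24]{DGZ}. Deng, Hu, Huang, Liu, Sheng and Zhang \cite{DHHLSZ} recently showed that it does.

Riebesehl and Schulz \cite{RS} proved that an entire solution of $\det(u_{i\bar j})=1$ has constant complex Hessian if its metric is uniformly equivalent to the Euclidean one. Chu and Liu \cite{ChuLiu} proved that smooth entire solutions with two-sided quadratic growth are quadratic. Hu and Sheng \cite{HS} need only a quadratic lower bound. They compare $u$ with its Green-function average, and use a barrier to move the maximum point into the region where the linearized equation is uniformly elliptic.

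For the cscK equation, Chen and Cheng \cite{CC} established a priori estimates on compact manifolds. They also proved a local estimate, which assumes $L^p$ bounds for the traces of the metric and of its inverse with
\[
 p>3n(n-1),
\]
and deduced a Liouville theorem for scalar-flat metrics with the same exponent. Some assumption of this kind is needed, because singular solutions exist already in the Ricci-flat case. To our knowledge, the optimal exponent was not known, nor was it known whether the thresholds of \cite{BD,DHHLSZ} persist for the fourth-order equation.

\subsection{The equation and the main results}

Throughout, $n\ge2$, $B_r\subset\C^n$ is the ball of radius $r$ about the origin, and $u$ is smooth and strictly plurisubharmonic. Write
\[
 A=D^2_\C u=(u_{i\bar j}),\qquad F=\log\det A,\qquad
 P=\tr A,\qquad S=\tr A^{-1},
\]
and $\cL\varphi=\tr(A^{-1}D^2_\C\varphi)$. The scalar curvature $\cR$ of the metric $A$ is given by
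\begin{equation}\label{eq:csck}
 \cL F=-\cR.
\end{equation}
We denote by $C^\gamma$ the space $C^{0,\gamma}$ if $0<\gamma\le1$, and the space $C^{1,\gamma-1}$ if $1<\gamma\le2$.

\begin{theorem}[Interior estimate]\label{thm:main}
Let $K\ge1$, and suppose that $\|u\|_{L^\infty(B_2)}\le K$ and $\|\cR\|_{C^1(B_2)}\le K$. Assume one of the following conditions on $B_2$.
\begin{enumerate}
\item[\rm(i)] $\|P\|_{L^p}\le K$ and $\|S\|_{L^q}\le K$, where $\dfrac1p+\dfrac1q<\dfrac1{n-1}$.
\item[\rm(ii)] $\|u\|_{C^\gamma}\le K$ and $\|S\|_{L^q}\le K$, where $0<\gamma\le2$ and $\gamma q>2(n-1)$. If $\gamma<1$, assume also that $\|\det A\|_{L^s}\le K$ for some $s>1$.
\item[\rm(iii)] $\|u\|_{C^\gamma}\le K$ and $\det A\ge1/K$, where $2-2/n<\gamma\le2$.
\end{enumerate}
Then
\begin{equation}\label{eq:conclusion}
 C^{-1}I\le A\le CI,\qquad |DF|\le C\qquad\text{on }B_1,
\end{equation}
where $C$ depends only on $n$, $K$ and the exponents. In case {\rm(i)}, the bound for $u$ can be omitted if $p>n$ or if $\cR\equiv0$.
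\end{theorem}

Taking $p=q$ in (i) replaces $3n(n-1)$ by $2(n-1)$. By (ii), the bound for $P$ can then be exchanged for a Lipschitz bound on the potential. Case (iii) answers the question of B\l ocki and Dinew for the cscK equation, in the form of an a priori estimate.

\begin{corollary}[Higher derivatives]\label{cor:smooth}
Suppose that $\cR$ is constant and that the hypotheses of Theorem~\ref{thm:main} hold, including the bound for $u$. Then $\|u\|_{C^k(B_1)}\le C_k$ for every $k$, where $C_k$ depends only on $k$ and the data of that theorem.
\end{corollary}

The thresholds are optimal, even for scalar-flat metrics.

\begin{theorem}[Optimality]\label{thm:sharp}
The estimate \eqref{eq:conclusion} fails, with $\cR\equiv0$, if the condition on the exponents is replaced
\begin{enumerate}
\item[\rm(a)] in {\rm(i)}, by any choice of $p,q$ with $1/p+1/q>1/(n-1)$ and $q<\infty$;
\item[\rm(b)] in {\rm(ii)}, by any choice of $\gamma,q$ with $\gamma q<2(n-1)$, and $s>1$ close to $1$;
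\item[\rm(c)] in {\rm(iii)}, by $\gamma=2-2/n$.
\end{enumerate}
\end{theorem}

Rescaling Theorem~\ref{thm:main} gives the first Liouville theorem.

\begin{theorem}[Rigidity under integral bounds]\label{thm:integral}
Let $u$ be defined on $\C^n$, with $\cR\equiv0$. Then $A$ is constant in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $\liminf_{L\to\infty}L^{-2n}\int_{B_L}(P^p+S^q)<\infty$ for some finite $p,q>0$ with $1/p+1/q<1/(n-1)$.
\item[\rm(b)] $|Du|\le K(1+|z|)$, and $\liminf_{L\to\infty}L^{-2n}\int_{B_L}S^q<\infty$ for some finite $q>2(n-1)$.
\end{enumerate}
\end{theorem}

The second makes no assumption on either trace. It extends the smooth case of the rigidity theorem of \cite{HS}, which is used in the last step of its proof.

\begin{theorem}[Rigidity under quadratic lower growth]\label{thm:growth}
Let $u$ be defined on $\C^n$, with $\cR\equiv0$. Suppose that, for some $\delta,K>0$,
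\[
 u(z)\ge\delta\sum_{i=1}^n(\re z_i)^2-K,\qquad
 e^{-K(1+|z|^2)}\le\det A\le K.
\]
Then $u$ is a real quadratic polynomial.
\end{theorem}

\begin{remark}
We do not decide the cases of equality, $1/p+1/q=1/(n-1)$ and $\gamma q=2(n-1)$. We also do not know whether the $L^s$ bound in (ii) is needed when $\gamma<1$. All estimates here are for smooth potentials, and no regularity theorem for weak solutions of \eqref{eq:csck} is claimed.
\end{remark}

Our starting point is the averaging method of \cite{HS}. There the difference between $u$ and its Green-function average is a subsolution of the linearized equation. This is no longer true when $F$ is unknown. The difference is still small, however, and it serves as a barrier wherever the averaged metric is not too degenerate. A barrier of this form was used for the Monge--Amp\`ere equation in \cite{DHHLSZ}. We repair it on the degenerate set by adding a logarithmic potential, and the size of this correction gives the exponent in (ii).

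The barrier leads to a mean value inequality for subsolutions of $\cL$. In case (i) the same inequality follows from Ko\l odziej's estimate alone, as in \cite{BD}. We apply it to $\pm F$ and then to
\[
 \Theta=e^{F/2}|\partial F|_A^2+\log P.
\]
The first term is the one used in \cite{CC}. Pairing it with $\log P$, in place of $P$, gives a differential inequality that is linear in $\Theta$, so that no integrability is lost in this step.

\subsection{Organization of the paper}

Section~\ref{sec:barrier} constructs the barrier. Section~\ref{sec:mean} proves the mean value inequality. Section~\ref{sec:metric} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth}. Section~\ref{sec:liouville} proves the Liouville theorems. Appendix~\ref{app:examples} contains the examples for Theorem~\ref{thm:sharp}.

\section{From Green-function averages to a barrier}\label{sec:barrier}

In Sections~\ref{sec:barrier}--\ref{sec:metric} we assume the hypotheses of Theorem~\ref{thm:main}. Radii $r,r'$ lie in $[1,2)$. Positive constants $c,C$ depend on these radii and on the data of the theorem, and may change from line to line.

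Let $\langle\cdot,\cdot\rangle_A$ and $|\cdot|_A$ be the Hermitian product and norm that $A$ induces on $(1,0)$-forms. We will often use
\begin{equation}\label{eq:basic}
 \cL u=n,\quad \cL|z-z_0|^2=S,\quad S\ge ne^{-F/n},\quad P\ge ne^{F/n},\quad
 P^{-1}|\partial\varphi|^2\le|\partial\varphi|_A^2\le S|\partial\varphi|^2.
\end{equation}

\subsection{The averaging identities}

Let $\cS_t$ and $\cB_t$ denote the means over the sphere and the ball of radius $t$ about a point. Following \cite{HS}, define the Green-function average
\[
 \cG_t\varphi=\frac2{t^2}\int_0^t s\,\cB_s\varphi\,ds.
\]
It is convolution with a radial probability density supported in $\overline{B_t}$, so $D^2_\C\cG_tu=\cG_tA$. The divergence theorem gives $\frac d{ds}\cS_su=\frac{2s}n\cB_sP\ge0$. Integrating, we obtain
\begin{equation}\label{eq:green}
 0\le\cG_tu-u\le\cS_tu-u=\frac{t^2}n\tr\cG_tA\le Ct^\gamma
\end{equation}
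in cases (ii) and (iii). The last inequality follows from the $C^\gamma$ bound, since linear terms have mean zero on spheres.

For $t/2\le s\le t$ we have $\cB_sA\ge2^{-2n}\cB_{t/2}A$. Since $A\ge S^{-1}I$, Jensen's inequality yields
\begin{equation}\label{eq:averaged-lower}
 \cG_tA\ge c\,\cB_{t/2}A\ge\frac c{\cB_{t/2}S}\,I.
\end{equation}

\subsection{Correct the average on the degenerate set}

We now construct a small function whose image under $\cL$ dominates $S$ wherever $S$ is large.

\begin{proposition}[The barrier]\label{prop:barrier}
Assume {\rm(ii)} or {\rm(iii)}. There is $\kappa>0$ with the following property. For each $\theta\in(0,1]$ there is $\psi\in C^\infty(\overline{B_r})$ such that
\begin{equation}\label{eq:barrier}
 |\psi|\le\theta,\qquad \cL\psi\ge S-T,\qquad\text{where }T=C\theta^{-\kappa}\ge1.
\end{equation}
If $\gamma\ge1$, then also $|D\psi|\le T$.
\end{proposition}

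\begin{proof}
Let $0<t\le(2-r)/2$. In case (ii) we may assume that $q$ is finite, and we have $q>1$. Choose $\sigma$ with $2(n-1)/q<\sigma<\gamma$. Put $\lambda=t^\sigma$ and
\[
 \ell(z)=t^{2-2n}\int_{B_2}\bigl(\lambda S(y)\bigr)^q\log\bigl(t^2+|z-y|^2\bigr)\,dy.
\]
We have
\[
 D^2_\C\log(t^2+|z|^2)\ge\frac{t^2}{(t^2+|z|^2)^2}\,I,
\]
and the right side is at least $I/(4t^2)$ for $|z|\le t$. Thus, with $X=\lambda\cB_{t/2}S$,
\[
 D^2_\C\ell\ge c\,\cB_{t/2}\bigl((\lambda S)^q\bigr)I\ge cX^qI.
\]
By \eqref{eq:averaged-lower}, $\lambda^{-1}\cG_tA\ge cX^{-1}I$. One of $X^q$ and $X^{-1}$ is at least one, so
\begin{equation}\label{eq:strict}
 D^2_\C\bigl(\lambda^{-1}\cG_tu+\ell\bigr)\ge c_0I\qquad\text{on }\overline{B_r},
\end{equation}
with $c_0>0$ independent of $t$. The $L^q$ bound for $S$ gives
\[
 |\ell|\le Ct^{\sigma q-2(n-1)}(1+|\log t|),\qquad |D\ell|\le Ct^{-1}.
\]

In case (iii), concavity of $\det^{1/n}$ gives $\det\cG_tA\ge1/K$. By \eqref{eq:green}, every eigenvalue of $\cG_tA$ is at most $Ct^{\gamma-2}$. Hence $\cG_tA\ge c_0t^\sigma I$ with $\sigma=(2-\gamma)(n-1)$. The assumption $\gamma>2-2/n$ says exactly that $\sigma<\gamma$. So \eqref{eq:strict} holds with $\lambda=t^\sigma$ and $\ell=0$.

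In both cases set
\[
 \psi=\frac1{c_0}\Bigl(\frac{\cG_tu-u}\lambda+\ell\Bigr).
\]
Then \eqref{eq:basic} and \eqref{eq:strict} give $\cL\psi\ge S-n/(c_0\lambda)\ge S-Ct^{-2}$. By \eqref{eq:green} and the bound for $\ell$, we have $|\psi|\le Ct^\epsilon$ for some $\epsilon>0$. If $\gamma\ge1$, then $|D\cG_tu|$ and $|Du|$ are bounded, so $|D\psi|\le Ct^{-2}$. It remains to take $t=c\,\theta^{1/\epsilon}$ and $\kappa=2/\epsilon$.
\end{proof}

\subsection{An upper bound for the determinant}

For a Lipschitz potential, the barrier supplies the integrability of $\det A$ that is assumed when $\gamma<1$. The use of $|\partial u|^2$ below follows the determinant estimates in \cite{TW,CC}.

\begin{lemma}\label{lem:upper}
Assume {\rm(ii)} with $\gamma\ge1$, or {\rm(iii)}. Then $F\le C$ on $B_r$.
\end{lemma}

\begin{proof}
Fix $r'>r$ and put $d(z)=r'-|z|$. Let $z_0$ maximize $d\cdot F$ on $\overline{B_{r'}}$, and write $m_0=F(z_0)$ and $\varrho=d(z_0)/2\le1$. It suffices to bound $\varrho m_0$ from above, so we may assume $m_0\ge1$ and $\varrho>0$. On $B=B_\varrho(z_0)$ we have $F\le2m_0$.

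Take $\psi$ and $T$ from Proposition~\ref{prop:barrier} on $\overline{B_{r'}}$, with $\theta=\varrho^2/64$. Set
\[
 G=F+a|\partial u|^2+b\bigl(\psi-\tfrac12|z-z_0|^2\bigr),\qquad
 a=\frac1{8K^2},\quad b=\frac{8m_0}{\varrho^2}.
\]
Then $a|\partial u|^2\le1/8$ and $b|\psi|\le m_0/8$. Hence $G<0$ on $\partial B$, while $G(z_0)\ge7m_0/8$. So $G$ has an interior maximum at a point $z_1$, and $F(z_1)\ge m_0/2$.

Choose unitary coordinates in which $A(z_1)$ is diagonal, with eigenvalues $\lambda_i$. Put $Z=\sum_{i,k}|u_{ik}|^2/\lambda_i$. Differentiating $\log\det A=F$ gives
\begin{equation}\label{eq:gradient}
 \cL|\partial u|^2=P+Z+2\re\sum_kF_ku_{\bar k}.
\end{equation}
Since $\partial_k|\partial u|^2=\sum_iu_{ik}u_{\bar i}+\lambda_ku_k$, we have
\[
 \Bigl|\sum_ku_{\bar k}\,\partial_k|\partial u|^2\Bigr|\le K^2\bigl(\sqrt{PZ}+P\bigr)\le2K^2(P+Z).
\]
The condition $\partial G(z_1)=0$ therefore bounds the last term of \eqref{eq:gradient} from below by $-\frac12(P+Z)-CbT$. Using \eqref{eq:csck} and \eqref{eq:barrier}, we find at $z_1$ that
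\[
 0\ge\cL G\ge-K+\frac a2P-CbT.
\]
Thus $P(z_1)\le Cm_0\varrho^{-2-2\kappa}$. Since $F\le n\log P$, it follows that
\[
 m_0/2\le n\log m_0+C+C\log(1/\varrho).
\]
Hence $m_0\le C+C\log(1/\varrho)$, and $\varrho m_0\le C$.
\end{proof}

\section{The interior estimate for subsolutions}\label{sec:mean}

We first show that $S$ can be dominated, on any set of small volume, by $\cL$ applied to a small function. A maximum principle then bounds subsolutions by their integrals. The scheme is that of the local maximum principle of Trudinger \cite{Tr80}, with Ko\l odziej's estimate in place of Aleksandrov's, as in \cite{BD}.

\subsection{Prepare the comparison function}

We use two known results. If $f$ is smooth and positive on $\overline{B_r}$, there is a strictly plurisubharmonic $v\in C^\infty(\overline{B_r})$ with $\det D^2_\C v=f$ and $v=0$ on $\partial B_r$ \cite{CKNS}. For every $s>1$, this solution satisfies \cite{Kol}
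\begin{equation}\label{eq:kol}
 \|v\|_{L^\infty(B_r)}\le C(n,s)\|f\|_{L^s(B_r)}^{1/n}.
\end{equation}
The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
 \cL v\ge n(f/\det A)^{1/n}.
\end{equation}

\begin{lemma}\label{lem:small-set}
There is $\tau>0$ with the following property. If $E\subset\overline{B_r}$ is compact and $|E|<\delta\le1$, then there is $\Psi\in C^\infty(\overline{B_r})$ with
\[
 \cL\Psi\ge S\quad\text{on }E,\qquad |\Psi|\le C\delta^\tau\quad\text{on }\overline{B_r}.
\]
\end{lemma}

\begin{proof}
Choose a smooth function $0<\chi\le1$ on $\overline{B_r}$ with $\chi=1$ on $E$ and $\int\chi<\delta$. Let $f_0$ be smooth and positive, with $\|f_0\|_{L^s(B_r)}\le C$ for some $s\in(1,\infty)$. Solve the Dirichlet problem above with $f=\chi f_0$. Apply \eqref{eq:kol} with exponent $(1+s)/2$, and then H\"older's inequality. This gives $|v|\le C\delta^{\tau_0}$ for some $\tau_0=\tau_0(n,s)>0$.

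In case (i), take $f_0=S^n\det A$. The least eigenvalue of $A$ is at most $n/S$, so
\[
 f_0\le n(SP)^{n-1}.
\]
Since $(n-1)(1/p+1/q)<1$, the right side is bounded in $L^s$ for some $s>1$. By \eqref{eq:amgm}, we can take $\Psi=v$.

In cases (ii) and (iii), take $f_0=\det A$. It is bounded in $L^s(B_r)$ by hypothesis or by Lemma~\ref{lem:upper}. Then $\cL v\ge n$ on $E$. With $\psi$ and $T$ as in \eqref{eq:barrier}, the function $\Psi=\psi+Tv$ satisfies $\cL\Psi\ge S$ on $E$, and
\[
 |\Psi|\le\theta+C\theta^{-\kappa}\delta^{\tau_0}.
\]
Choose $\theta=\delta^{\tau_0/(1+\kappa)}$.
\end{proof}

\subsection{Excluding the interior maximum}

\begin{proposition}[Mean value inequality]\label{prop:mean}
Let $r<r'$ and $K'\ge1$. Suppose that $\varphi\in C^2(\overline{B_{r'}})$ satisfies
\[
 \cL\varphi\ge-K'S(1+\varphi_+),\qquad \int_{B_{r'}}\varphi_+\le K'.
\]
Then $\varphi\le C$ on $B_r$, where $C$ also depends on $K'$.
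\end{proposition}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:small-set} for the radius $r'$. Put $N=2/\tau$ and $d(z)=r'-|z|$. Let $z_0$ maximize $d^N\varphi$ on $\overline{B_{r'}}$, and write $m_0=\varphi(z_0)$ and $\varrho=d(z_0)/2\le1$. We must bound $\varrho^Nm_0$ from above, and we may assume $m_0>4K'$ and $\varrho>0$.

On $B=B_\varrho(z_0)$ we have $\varphi\le2^Nm_0$. The compact set
\[
 E=\{z\in\overline B:\varphi(z)\ge m_0/2\}
\]
has volume less than $\delta=4K'/m_0<1$. Take $\Psi$ from Lemma~\ref{lem:small-set} and set
\[
 G=\varphi-b|z-z_0|^2+b'\Psi,\qquad
 b=\frac{2^Nm_0}{\varrho^2},\quad b'=b+K'(1+2^Nm_0)+1.
\]
On $E$ we have $\cL G\ge S>0$. The maximum of $G$ over $\overline B$ is therefore attained on $\partial B$ or outside $E$. At such a point, $\varphi-b|z-z_0|^2\le m_0/2$. Comparing with the value at $z_0$, we obtain
\[
 \frac{m_0}2\le2b'\sup|\Psi|\le C\,\frac{m_0}{\varrho^2}\,m_0^{-\tau}.
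\]
Hence $\varrho^2m_0^\tau\le C$, which is the required bound.
\end{proof}

\section{From subsolutions to a bound for the metric}\label{sec:metric}

We apply Proposition~\ref{prop:mean} first to the volume form and then to $\Theta$. The integrals will be controlled by
\begin{equation}\label{eq:cln}
 \int_{B_r}\bigl(P+Se^F\bigr)\le C.
\end{equation}
The functions $P$ and $Se^F$ are the elementary symmetric functions of degrees $1$ and $n-1$ in the eigenvalues of $A$. So \eqref{eq:cln} is the Chern--Levine--Nirenberg inequality \cite{CLN} for the bounded function $u$. In case (i) it also follows from $Se^F\le nP^{n-1}$ and $p>n-1$.

The cofactor matrix of $A$ is divergence free. Thus, for a real test function $\eta$,
\begin{equation}\label{eq:parts}
 \int\eta\,(\cL\varphi)\,e^F=-\re\int\langle\partial\eta,\partial\varphi\rangle_A\,e^F.
\end{equation}

\subsection{Bound the volume form}

\begin{lemma}\label{lem:F}
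We have $|F|\le C$ on $B_r$.
\end{lemma}

\begin{proof}
By \eqref{eq:csck} and \eqref{eq:basic}, the functions $\varphi=\pm F+Ku$ satisfy $\cL\varphi\ge0$. By \eqref{eq:basic}, we also have $F\le nP$ and $-F\le nS$. The first inequality and \eqref{eq:cln} bound the positive part of $F$ in $L^1(B_{r'})$. The second bounds its negative part in cases (i) and (ii), and in case (iii) we have $-F\le\log K$. Proposition~\ref{prop:mean} now gives the result.

In case (i), this is the only step that needs the bound for $u$. If $\cR\equiv0$, use $\varphi=\pm F$. If $p>n$, then $\det A\le P^n$ is bounded in $L^{p/n}$. In that case replace $u$ in the definition of $\varphi$ by the solution $v$ on $B_{r'}$ with $f=\det A$, and use \eqref{eq:kol} and \eqref{eq:amgm}.
\end{proof}

\subsection{A linear differential inequality}

Put $w=|\partial F|_A^2$, and let $Y$ be the norm of $D^2_\C F$ with respect to $A$.

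\begin{lemma}\label{lem:theta}
The function $\Theta=e^{F/2}w+\log P$ satisfies $\cL\Theta\ge-CS(1+\Theta_+)$ on $B_r$.
\end{lemma}

\begin{proof}
We first recall the computation of \cite{CC}. Work in a unitary frame for the K\"ahler metric $A$, with a semicolon denoting covariant derivatives and repeated indices summed. The Ricci tensor is $-F_{i\bar j}$, so Bochner's formula reads
\[
 \cL w=\sum_{i,k}|F_{;ik}|^2+Y^2-F_{i\bar k}F_{\bar i}F_k-2\re\langle\partial\cR,\partial F\rangle_A.
\]
Moreover,
\[
 e^{-F/2}\cL\bigl(e^{F/2}w\bigr)=\cL w+\re(w_kF_{\bar k})+\tfrac14w^2-\tfrac12\cR w,
\]
where
\[
 w_kF_{\bar k}=F_{;ik}F_{\bar i}F_{\bar k}+F_{i\bar k}F_{\bar i}F_k.
\]
The Ricci terms cancel, and completing the square gives
\begin{equation}\label{eq:bochner}
 e^{-F/2}\cL\bigl(e^{F/2}w\bigr)
 =\sum_{i,k}\bigl|F_{;ik}+\tfrac12F_iF_k\bigr|^2+Y^2
 -2\re\langle\partial\cR,\partial F\rangle_A-\tfrac12\cR w.
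\end{equation}

Next we use the Aubin--Yau computation \cite{Yau}. Choose Euclidean unitary coordinates in which $A$ is diagonal at the given point, with eigenvalues $\lambda_i$. Differentiating $\log\det A=F$ twice, and applying the Cauchy--Schwarz inequality to $P_i=\sum_ku_{i\bar kk}$, gives
\[
 \cL P=\sum_kF_{k\bar k}+\sum_{i,j,k}\frac{|u_{i\bar jk}|^2}{\lambda_i\lambda_j},\qquad
 |\partial P|_A^2\le P\sum_{i,k}\frac{|u_{i\bar kk}|^2}{\lambda_i\lambda_k}.
\]
Since $|F_{k\bar k}|\le\lambda_kY$, it follows that
\begin{equation}\label{eq:logP}
 \cL\log P\ge\frac1P\sum_kF_{k\bar k}\ge-Y.
\end{equation}

By Lemma~\ref{lem:F}, we have $e^{F/2}Y^2-Y\ge-C$. Also $|\partial\cR|_A\le K\sqrt S$. Combining \eqref{eq:bochner} and \eqref{eq:logP}, we obtain
\[
 \cL\Theta\ge-C(1+S+w).
\]
Finally, Lemma~\ref{lem:F} and \eqref{eq:basic} give $S\ge c$ and $\log P\ge-C$. The latter implies $w\le C(1+\Theta_+)$, and the lemma follows.
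\end{proof}

\subsection{Complete the interior estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta\in C_c^\infty(B_2)$ be a fixed cutoff function equal to one on $B_{r'}$. Apply \eqref{eq:parts} with $\varphi=F$ and $\eta=\zeta^2F$. This gives
\[
 \int\zeta^2w\,e^F=\int\zeta^2F\cR\,e^F-2\re\int\zeta F\langle\partial\zeta,\partial F\rangle_A\,e^F.
\]
The Cauchy--Schwarz inequality, Lemma~\ref{lem:F} and \eqref{eq:cln} show that $\int_{B_{r'}}w\le C$. Since $\log P\le P$, we obtain $\int_{B_{r'}}\Theta_+\le C$.

Lemma~\ref{lem:theta} and Proposition~\ref{prop:mean} now give $\Theta\le C$ on $B_r$. As $\log P\ge-C$, both $P$ and $w$ are bounded there. Every eigenvalue of $A$ lies between $e^FP^{1-n}$ and $P$, and $|\partial F|^2\le Pw$. This proves \eqref{eq:conclusion} on $B_r$ for every $r<2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
On $B_{3/2}$, the functions $u$ and $\Delta u$ are bounded, and $\det A$ is Lipschitz and bounded away from zero. Under these conditions Wang's theorem \cite[Theorem~1.1]{Wang} gives an interior $C^{2,\beta}$ bound for $u$, for some $\beta>0$. Thus $\cL$ is uniformly elliptic with H\"older coefficients. Now apply the Schauder estimates alternately to $\cL F=-\cR$ and to $\cL(\partial_eu)=\partial_eF$, where $e$ is a constant real vector.
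\end{proof}

\section{Proof of the Liouville theorems}\label{sec:liouville}

Theorem~\ref{thm:integral} follows by rescaling. For Theorem~\ref{thm:growth} we show that $F$ is bounded and then that it is constant.

\subsection{Rescale the interior estimate}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
The potentials $u_L(z)=L^{-2}\bigl(u(Lz)-u(0)\bigr)$ are scalar-flat and have complex Hessian $A(Lz)$. Along a sequence $L\to\infty$ they satisfy, with a fixed constant, condition (i) in case (a), and condition (ii) with $\gamma=1$ in case (b). In case (a) no bound for $u_L$ is required, because $\cR\equiv0$.

Theorem~\ref{thm:main} gives $C^{-1}I\le A\le CI$ and $|DF|\le C/L$ on $B_L$. Hence $F$ is constant and $A$ is uniformly equivalent to $I$ on $\C^n$. By the theorem of Riebesehl and Schulz \cite{RS} recalled in the introduction, $A$ is constant.
\end{proof}

\subsection{Bound the volume form from below}

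Assume from now on the hypotheses of Theorem~\ref{thm:growth}, and put $\rho=1+|z|^2$ and $m=\delta/2$. After subtracting $m\re\sum_iz_i^2$ and adding a constant, we have $u\ge m\rho$. By \cite[Lemma~A.1]{HS}, an entire plurisubharmonic function with this lower bound and with bounded Monge--Amp\`ere density has at most quadratic growth. Thus
\begin{equation}\label{eq:two-sided}
 m\rho\le u\le M\rho
\end{equation}
for some $M$.

We use the weight of \cite[Section~3]{HS}. Set
\[
 V=u-\frac m2|z|^2,\qquad \varepsilon=\frac m{16M+m},\qquad a=1-\varepsilon,\qquad W=V^a\rho^{2\varepsilon}.
\]
Then $\frac m2\rho\le V\le M\rho$, $\cL V=n-\frac m2S$ and $4\varepsilon=am/(4M)$. By convexity of the squared norm,
\[
 |\partial\log W|_A^2\le a|\partial\log V|_A^2+4\varepsilon|\partial\log\rho|_A^2.
\]
Since $|\partial\log\rho|_A^2\le S/\rho$, it follows that
\[
 \frac{\cL W}W=\cL\log W+|\partial\log W|_A^2
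 \le a\frac{\cL V}V+\frac{4\varepsilon S}\rho
 \le\frac aV\Bigl(n-\frac m4S\Bigr).
\]

Put $k=n\log(4/m)$. Where $-F>k$, \eqref{eq:basic} gives $S>4n/m$, and hence $\cL W<0$. For $\eta>0$, the function $-F-k-\eta W$ tends to $-\infty$ at infinity, because $-F\le K\rho$ and $W\ge c\rho^{1+\varepsilon}$. At a positive maximum, its image under $\cL$ would be $-\eta\cL W>0$, which is impossible. Letting $\eta\downarrow0$ gives $F\ge-k$. So $F$ is bounded.

\subsection{Make the volume form constant}

The next lemma combines the contact argument of \cite{CG} with Moser's logarithmic estimate \cite{Moser}. It uses only balls centered at the origin.

\begin{lemma}\label{lem:density}
Let $h$ be smooth on $\C^n$, with $\cL h=0$ and $\inf h=0$. For every $\eta>0$,
\[
 \lim_{L\to\infty}\frac{|\{h>\eta\}\cap B_L|}{|B_L|}=0.
\]
\end{lemma}

\begin{proof}
Fix $0<h_0<\eta/4$ and a point $z_0$ with $h(z_0)<h_0$. Let $L\ge1$ be so large that $u(z_0)\le mL^2/4$. The constants below are independent of $h_0$ and $L$. The function
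\[
 v=u+\frac{mL^2}{4h_0}\,h
\]
satisfies $v(z_0)\le mL^2/2$, and $v\ge mL^2$ on $\partial B_L$. For each $\xi\in\R^{2n}$ with $|\xi|<mL/8$, the minimum of $v(x)-\xi\cdot x$ over $\overline{B_L}$ is therefore interior. At the minimum point,
\[
 Dv=\xi,\qquad D^2_\R v\ge0,\qquad v\le\tfrac34mL^2,
\]
and the last inequality gives $h\le3h_0$.

Since $\cL v=n$, the arithmetic--geometric mean inequality gives $\det D^2_\C v\le\det A\le K$ at this point. For a nonnegative real Hessian, concavity of $\log\det$ gives $\det D^2_\R v\le4^n(\det D^2_\C v)^2$. The area formula for $Dv$ now yields
\begin{equation}\label{eq:contact}
 |\{h\le3h_0\}\cap B_L|\ge c|B_L|.
\end{equation}

Let $\ell=\log(h+h_0)$, so that $\cL\ell=-|\partial\ell|_A^2$. By \eqref{eq:two-sided} and the rescaled form of \eqref{eq:cln}, we have $\int_{B_{2L}}(P+Se^F)\le CL^{2n}$. Let $\zeta$ be a standard cutoff function for $B_L$ in $B_{2L}$. Testing \eqref{eq:parts} with $\zeta^2$ gives
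\[
 \int_{B_L}|\partial\ell|_A^2\,e^F\le4\int|\partial\zeta|_A^2\,e^F\le CL^{2n-2}.
\]
As $F$ is bounded,
\[
 \int_{B_L}|D\ell|\le C\Bigl(\int_{B_L}|\partial\ell|_A^2\Bigr)^{1/2}\Bigl(\int_{B_L}P\Bigr)^{1/2}\le CL^{2n-1}.
\]
The function $(\ell-\log4h_0)_+$ vanishes on the set in \eqref{eq:contact}. By the Poincar\'e inequality, its mean over $B_L$ is at most $C$. Hence
\[
 \frac{|\{h>\eta\}\cap B_L|}{|B_L|}\le\frac C{\log\bigl(\eta/(4h_0)\bigr)}.
\]
Let $L\to\infty$ and then $h_0\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Suppose that $F$ is not constant, and put $\eta=(\sup F-\inf F)/3$. The sets $\{F-\inf F>\eta\}$ and $\{\sup F-F>\eta\}$ cover $\C^n$. By Lemma~\ref{lem:density} both have density zero, a contradiction.

Thus $F$ is constant, and $e^{-F/n}u$ is an entire solution of the Monge--Amp\`ere equation with density one. It is bounded below by a positive multiple of $|z|^2$. By \cite[Theorem~1.5]{HS}, every such solution is a real quadratic polynomial.
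\end{proof}

\appendix
\section{Scalar-flat counterexamples beyond the thresholds}\label{app:examples}

The examples are local forms of metrics given by the Calabi ansatz; see Hwang and Singer \cite{HwS}. In dimension two they include LeBrun's scalar-flat metrics \cite{LeBrun}. We check the required properties directly. Write $z=(z_1,z')$ and $k=n-1$.

\begin{proposition}\label{prop:examples}
Fix $0<a\le1$. For $0<\epsilon\le1$ there is a smooth strictly plurisubharmonic function $u_\epsilon$ on $B_2$ with $\cR\equiv0$ such that
\begin{equation}\label{eq:example-size}
 A[\xi]\asymp\varrho^{2a}|\xi_1|^2+\varrho^{2a-2}|\xi'|^2,\qquad
 \varrho^2=|z'|^2+\epsilon^{1/a}.
\end{equation}
Here $A[\xi]=\sum u_{i\bar j}\xi_i\bar\xi_j$, and the implied constants are independent of $\epsilon$. The functions $u_\epsilon$ are uniformly bounded in $C^{2a}(B_2)$.
\end{proposition}

\begin{proof}
\emph{Construction and smoothness.} Put $\mu=k+k(na-k)$. Choose $\phi(z_1)$, smooth on $\{|z_1|\le3\}$, with
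\[
 \phi_{1\bar1}>0,\qquad (\log\phi_{1\bar1})_{1\bar1}=-\mu\,\phi_{1\bar1}.
\]
For example, take $\phi=\frac2\mu\log(1+\frac{\mu c}2|z_1|^2)$ with $c>0$ small, or $\phi=|z_1|^2$ if $\mu=0$. Let $y=|z'|^2e^\phi$, and define $x=x(y)\ge0$ by
\begin{equation}\label{eq:implicit}
 y=x(\epsilon+ax)^{(1-a)/a}.
\end{equation}
The right side has positive derivative on $[0,\infty)$ and tends to infinity. Thus $x$ and $x/y$ are smooth functions of $y\ge0$. Set
\[
 u_\epsilon=\epsilon\phi+U(y),\qquad U(y)=\int_0^y\frac{x(\eta)}\eta\,d\eta.
\]

\emph{The metric.} Off $\{z'=0\}$, put $s=\log y$. Then
\[
 \frac{dU}{ds}=x,\qquad \Phi:=\frac{dx}{ds}=\frac{x(\epsilon+ax)}{\epsilon+x}.
\]
By unitary symmetry in $z'$, we may compute at $z'=(r,0,\dots,0)$ with $r>0$. There
\begin{equation}\label{eq:example-metric}
 A[\xi]=(\epsilon+x)\phi_{1\bar1}|\xi_1|^2
 +\frac\Phi{r^2}\bigl|\xi_2+r\phi_1\xi_1\bigr|^2
 +\frac x{r^2}\sum_{j\ge3}|\xi_j|^2.
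\end{equation}
Considering the cases $x\le\epsilon$ and $x\ge\epsilon$ in \eqref{eq:implicit}, we find $\epsilon+x\asymp\varrho^{2a}$. Hence $x/r^2\asymp\varrho^{2a-2}$. Since $ax\le\Phi\le x$ and $|r\phi_1|\le C\varrho$, we obtain \eqref{eq:example-size}. It extends to $\{z'=0\}$ by continuity.

\emph{The scalar curvature.} By \eqref{eq:implicit} and \eqref{eq:example-metric},
\[
 F=\log\phi_{1\bar1}+k\phi+\frac{na-k}a\log(\epsilon+ax).
\]
For functions $H(z_1)$ and $G(s)$, formula \eqref{eq:example-metric} gives
\[
 \cL H=\frac{H_{1\bar1}}{(\epsilon+x)\phi_{1\bar1}},\qquad
 \cL G=G_s\Bigl(\frac1{\epsilon+x}+\frac{k-1}x\Bigr)+\frac{dG_s}{dx}.
\]
For $G=\log(\epsilon+ax)$ we have $G_s=ax/(\epsilon+x)$, so $\cL G=ak/(\epsilon+x)$. Therefore
\[
 \cL F=\frac{-\mu+k+k(na-k)}{\epsilon+x}=0.
\]

\emph{The H\"older bound.} From $U'=(\epsilon+ax)^{1-1/a}$ and $dx/dy=\Phi/y\le U'$, we get $|U'|\le C\varrho^{2a-2}$ and $|U''|\le C\varrho^{2a-4}$. Consequently,
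\[
 |u_\epsilon|\le C,\qquad |Du_\epsilon|\le C\varrho^{2a-1},\qquad |D^2u_\epsilon|\le C\varrho^{2a-2}.
\]
These bounds hold on a neighborhood of $\overline{B_2}$ that is independent of $\epsilon$. Two nearby points at distance $d$ can be joined by a path that first moves each of them a distance $2d$ directly away from $\{z'=0\}$ and then connects the new points by a segment. Along this path, $\int|z'|^{b-1}\le Cd^b$ for $0<b\le1$. Integrate the bound for $Du_\epsilon$ along it if $2a\le1$, and the bound for $D^2u_\epsilon$ if $2a>1$. This gives the uniform $C^{2a}$ bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:example-size},
\[
 P\asymp\varrho^{2a-2},\qquad S\asymp\varrho^{-2a},\qquad \det A\asymp\varrho^{2na-2k}.
\]
The integral of $\varrho^{-b}$ over $B_2$ is bounded independently of $\epsilon$ whenever $b<2k$. On the other hand, $(u_\epsilon)_{1\bar1}(0)\asymp\epsilon$, so \eqref{eq:conclusion} cannot hold uniformly in $\epsilon$.

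For (a), take $a=1$ if $p=\infty$. If $p<\infty$, choose $a\in(0,1]$ with $1-k/p<a<k/q$. In either case $P$ is bounded in $L^p$ and $S$ is bounded in $L^q$.

For (b), take $a=\gamma/2$. Then $2aq<2k$, and $(2k-2na)s<2k$ for $s>1$ close to $1$.

For (c), take $a=1-1/n$. Then $\det A\asymp1$ and $2a=2-2/n$.
\end{proof}

\end{document}
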